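\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{The Extremal K\"ahler Flow in Classes without Extremal Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behaviour of Simanca's extremal flow, and of the
pseudo-Calabi flow of Chen and Zheng, in K\"ahler classes where they cannot
converge. On a manifold of Fano type we prove that the potentials grow at most
linearly, in every K\"ahler class and without any symmetry assumption. We deduce
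that the pseudo-Calabi flow decides K-semistability: from any initial metric, the
Dirichlet energy of its Ricci potential tends to zero in the mean if the class is
K-semistable, and is bounded away from zero if it is not. For metrics of Calabi
type on ruled manifolds we determine the limit of both flows in every class. The
curvature stays bounded, no volume is lost, and the manifold splits into a finite
chain of complete extremal solitons that depends only on the class. In the
unstable case this limit does not minimize the Calabi energy. In particular, that
energy is not monotone along the extremal flow.
\end{abstract}

\maketitle

\section{Introduction}
Simanca \cite{si} proposed to look for the extremal representative of a K\"ahler
class $\Omega$ by deforming a metric with velocity $G(s-\pi s)$. Here $s$ is the
scalar curvature, $\pi s$ is its projection onto the holomorphy potentials, and
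$G$ is the Green's operator. He proved existence for a short time, and asked what
happens afterwards. Chen and Zheng \cite{cz} studied the same equation with the
average scalar curvature in place of $\pi s$, under the name of pseudo-Calabi
flow. The two flows agree when the Futaki invariant vanishes. Chen and Zheng
asked whether their flow shares the main properties of the K\"ahler--Ricci flow,
among them long time existence and Perelman's estimates.

The first part of this question has now been answered. Chen, Cheng and Xu, and
independently Tian and Zheng, proved that the pseudo-Calabi flow exists for all
time, and that it converges when the class contains a metric of constant scalar
curvature; see \cite{tz}, which gives an account of both works. The fourth order
Calabi flow, by contrast, can become singular in finite time \cite{oa}.

These results do not describe the flow when there is nothing to converge to. That
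situation occurs in both of the settings for which convergence was conjectured in
\cite{si}: there are unstable classes on surfaces with $c_1<0$ \cite{ro}, and on
del Pezzo surfaces without holomorphic vector fields \cite{rt}. For the Calabi
flow, Donaldson \cite{do} predicted that the manifold should then break into
canonical pieces. Convexity of the K-energy bounds the speed of that flow, and
identifies the limiting speed with a measure of instability \cite{xi}. The
extremal flow is the gradient flow of the K-energy for a different metric, and
these arguments do not apply to it. The usual energy inequalities only bound its
escape to infinity by an exponential in $t$, which is too weak to relate it to
stability.

Our first result concerns manifolds of Fano type, a family that includes all Fano
manifolds and all projective toric manifolds. Simanca had hoped to control the
flow on del Pezzo surfaces by preserving the sign of the Ricci curvature. We use
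only the sign of the scalar curvature at one point at each time, and find that the
potentials grow at most linearly (Theorem \ref{linear}). This is a time integrated
form of Perelman's bound on the Ricci potential, valid in every K\"ahler class. We
combine it with inequalities of Inoue \cite{in} and of Li and Wang \cite{lw}. The
outcome (Theorem \ref{detect}) is that \emph{on a manifold of Fano type, a
K\"ahler class is K-semistable if and only if the K-energy decreases sublinearly
along one, or equivalently every, solution of the pseudo-Calabi flow}. In an
unstable class, every solution escapes at exactly linear speed.

Our second result identifies the limit for metrics of Calabi type on ${\mathbb
C}{\mathbb P}^1$-bundles. Guan \cite{gu} and Takahashi \cite{ta} studied the flow
on such bundles, and proved its convergence to a compact soliton under conditions
that ensure there is one; see also \cite{mt}. We impose no condition on the class.
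We prove (Theorem \ref{limit}) that \emph{the curvature remains bounded for all
time, and the manifold splits, without loss of volume, into a canonical finite
chain of complete extremal solitons}. Thus, Perelman's bounds on the Ricci
potential and the scalar curvature hold for these solutions, but his bound on the
diameter fails. The solitons that \cite{si} rules out on compact manifolds are the
non-compact limits of the flow.

This limit differs from the one that Sz\'ekelyhidi \cite{sz} found for the Calabi
flow on a ruled surface, where the pieces are extremal and an open set may
collapse. It also has more than the least possible Calabi energy. Consequently,
the assertion in \cite[\S 3.3]{si} that this energy decreases along the extremal
flow is incorrect.

Two limitations should be stated at once. We identify the geometric limit only
under the symmetry assumption above. And outside that setting, we obtain no
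linear bound for manifolds that are not of Fano type, in particular when $c_1<0$.

In \S\ref{flow} we fix notation and state the published results that we use.
Manifolds of Fano type are treated in \S\ref{fano}, and ruled manifolds in
\S\ref{ruled}; these two sections are independent of each other. We close with
some remarks on what remains open.

\section{The flow equation}\label{flow}
Let $(M,J)$ be a closed connected complex manifold of dimension $n$ with a
K\"ahler class $\Omega$. For $\omega\in\Omega$ we write $\rho$, $s$ and $d\mu$ for
the Ricci form, the Riemannian scalar curvature and the volume form. The volume
$V$ and the average $s_0$ of $s$ depend only on $\Omega$. We set $dd^c=2i\ddb$ and
$\Delta=d^*d$, and let $G$ be the inverse of $\Delta$ on functions of mean zero.

Both flows have the form
\begin{equation}\label{eq:flow}
\partial_t\omega_t=dd^ch\, ,\qquad h=G(s-\theta)\, .
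\end{equation}
For $\theta=s_0$ this is the pseudo-Calabi flow. For $\theta=\pi s$, and metrics
invariant under a maximal compact group of automorphisms, it is the extremal flow
of \cite{si}, run at twice the speed. In either case solutions are unique, and the
range of $\theta$ depends only on $\Omega$ \cite{si,cz}. We denote its maximum by
$\bar\theta$, and call $h$ the Ricci potential.

We write $\omega_t=\omega_0+dd^c\varphi_t$ and $d\mu_t=e^{F}d\mu_0$. Up to a
function of time, $\varphi_t$ is the time integral of $h$. We have
\begin{equation}\label{eq:F}
\partial_tF=\theta-s\, ,\qquad \rho_t=\rho_0-i\ddb F\, .
\end{equation}
The K-energy $\kappa$, modified by $\theta$, has differential
$-\int\dot\varphi\,(s-\theta)\,d\mu$. Along the flow, therefore,
\begin{equation}\label{eq:kappa}
\kappa(\omega_0)-\kappa(\omega_T)=\int_0^T\cD(\omega_t)\,dt\, ,\qquad
\text{where}\quad\cD(\omega)=\int_M|dh|^2d\mu\, .
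\end{equation}
Let $d$ be the Mabuchi distance on $\Omega$, defined by the norm
$(\int\dot\varphi^2d\mu)^{1/2}$ on potentials. Using a linear path, we see that
$d(\omega,\omega+dd^c\varphi)\leq V^{1/2}\osc\varphi$.

The class $\Omega$ is \emph{K-semistable} if every normal, relatively K\"ahler
test configuration has non-negative Donaldson--Futaki invariant. By resolving
singularities and perturbing the class, it suffices to consider smooth test
configurations that dominate the trivial one and whose central fiber has simple
normal crossing support \cite{dr}. We call these \emph{regular}.

We use four known results, all for $\theta=s_0$.

\begin{enumerate}
\item[(A)] The solution of (\ref{eq:flow}) exists for all $t\geq0$, from any
initial metric \cite[Theorem 6.5]{tz}.

\item[(B)] For all $\omega,\omega'\in\Omega$ we have
$\kappa(\omega)\geq\kappa(\omega')-\|s_{\omega'}-s_0\|_{L^2}\,d(\omega,\omega')$
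\cite{bb}.

\item[(C)] If $M$ is projective and $\Omega$ is a K-semistable real ample class,
then $\inf_{\omega\in\Omega}\|s_\omega-s_0\|_{L^2}=0$ \cite[Corollary 1.3]{lw};
see also \cite{hi}.

\item[(D)] Let $(\mathcal X,\mathcal A)$ be a regular test configuration with
$\mathcal A$ rational. Given $\omega\in\Omega$, let $f$ be minus the initial
velocity of the $C^{1,1}$ geodesic ray from $\omega$ that it determines. This
function is Lipschitz. Its oscillation is at most a constant $m$ given by the
extreme weights of $(\mathcal X,\mathcal A)$, which is locally bounded in
$\mathcal A$. Inoue's monotonicity and slope formulas \cite[\S 1.2]{in} give
\begin{equation}\label{eq:inoue}
\int_M(s+\tau^2|df|^2)\,e^{\tau f}d\mu\leq w(\tau)\int_Me^{\tau f}d\mu
\qquad\text{for all }\tau>0\, .
\end{equation}
Here $w$, a negative multiple of the non-Archimedean $\mu$-entropy, does not
depend on $\omega$. It is a quotient of equivariant intersection numbers, smooth
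in $\tau$ and continuous in $\mathcal A$. Moreover $w(0)=s_0$, and $w'(0)$ is a
positive multiple of the non-Archimedean K-energy, which is at most the
Donaldson--Futaki invariant.
\end{enumerate}

\section{Manifolds of Fano type}\label{fano}
Recall that $M$ is of \emph{Fano type} if it carries an effective ${\mathbb
Q}$-divisor $D$ such that $(M,D)$ is klt and $-(K_M+D)$ is ample. Then $s_0>0$.
Also $H^2(M,\mathcal O)=0$, by Kawamata--Viehweg vanishing, so that every K\"ahler
class is a real ample class.

\subsection{Linear growth of the potentials}
Fix $\omega_0\in\Omega$. By the $\ddb$-lemma there is a function $\chi\leq0$,
smooth away from $D$ and with logarithmic poles along it, such that
$\rho_0+i\ddb\chi-2\pi[D]$ is a K\"ahler form. The klt condition implies that
$e^{-\chi}\in L^r$ for some $r>1$. We set $d\nu=e^{-\chi}d\mu_0$.

\begin{lemma}\label{volume}
For either flow, $d\mu_t\leq e^{\bar\theta t}d\nu$ for as long as the solution
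exists.
\end{lemma}

{\it Proof}. Let $\epsilon>0$, and suppose that $F+\chi-(\bar\theta+\epsilon)t$
attains its maximum over $M\times[0,T]$ at a positive time. The maximum point is
not on $D$. At that point $i\ddb(F+\chi)\leq0$, and so
$$\rho_t=\rho_0-i\ddb F\geq\rho_0+i\ddb\chi>0\, .$$
Hence $s>0$ there, and (\ref{eq:F}) gives $\partial_tF<\bar\theta$. This is
impossible, since $\partial_tF\geq\bar\theta+\epsilon$ at such a maximum. Thus the
maximum is attained at $t=0$, where $F+\chi\leq0$. Now let $\epsilon\to0$. \qed

\medskip
If $M$ is Fano we may take $D=0$. For $\theta=s_0$, the lemma then says that
$\int_0^Ts\,dt\geq-\osc\chi$ at every point. So the scalar curvature is
asymptotically non-negative on average in time, whatever the initial metric.

\begin{theorem}\label{linear}
Let $M$ be of Fano type and let $\Omega$ be any K\"ahler class. There is a
constant $A=A(M,\Omega)$ such that every solution of either flow satisfies
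$$\osc\varphi_t\leq At+C$$
for as long as it exists, with $C$ depending on the initial metric.
\end{theorem}

{\it Proof}. We run Ko{\l}odziej's argument, keeping track of $t$. Normalize
$\varphi=\varphi_t$ by $\sup\varphi=0$. Let $\Capa$ be the Monge--Amp\`ere
capacity of $\omega_0$, and put $c(y)=\Capa\{\varphi<-y\}$. Since $\nu$ has an
$L^r$ density with $r>1$, we have \cite[\S\S 2--3]{egz}
$$\nu(E)\leq C\Capa(E)^2\, ,\qquad\int_Me^{-\alpha\varphi}d\nu\leq C\, ,$$
for all Borel sets $E$. The second inequality follows from Tian's exponential
estimate and H\"older's inequality, with $\alpha>0$ depending only on
$(M,D,\Omega)$. The comparison principle gives
$$\tau^nc(y+\tau)\leq\int_{\{\varphi<-y\}}\omega_t^n\, ,\qquad
y\geq0\, ,\ 0<\tau\leq1\, .$$
By Lemma \ref{volume}, there is a number $\Lambda=Ce^{\bar\theta t}\geq1$ for
which
$$\tau^nc(y+\tau)\leq\Lambda\,c(y)^2\, ,\qquad
c(y+1)\leq\Lambda e^{-\alpha y}\, .$$

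Set $y_0=1+\alpha^{-1}\log(2^n\Lambda^2)$ and $y_{j+1}=y_j+2^{-j}$. The second
inequality gives $c(y_0)\leq2^{-n}/\Lambda$. The first then gives, by induction,
$c(y_j)\leq2^{-n(j+1)}/\Lambda$. Therefore the open set $\{\varphi<-y_0-2\}$ has
zero capacity, and is empty. The theorem follows with $A=2\bar\theta/\alpha$. \qed

\subsection{The flow decides K-semistability}
In the rest of this section $\theta=s_0$. Donaldson's lower bound on the Calabi
energy controls $s-s_0$ in $L^2$. We need a lower bound for $\cD$, the square of
its $H^{-1}$ norm. This does not follow from the $L^2$ bound, since no control of
the metrics is available. We obtain it from (D).

\begin{proposition}\label{lower}
Let $M$ be any projective manifold, and $\Omega$ a real ample class that is not
K-semistable. Then there is $\delta>0$ such that $\cD(\omega)\geq\delta$ for all
$\omega\in\Omega$.
\end{proposition}

{\it Proof}. Choose a regular test configuration $(\mathcal X,\mathcal A)$ with
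negative Donaldson--Futaki invariant. Then $w'(0)<0$, and we may fix $\tau>0$ with
$w(\tau)<s_0$.

Suppose first that $\mathcal A$ is rational, and put $g=\tau f$. Since
$s-s_0=\Delta h$, integration by parts gives
$$\int_M(s-s_0+|dg|^2)e^gd\mu=\int_M\bigl(\langle dh,dg\rangle+|dg|^2\bigr)e^gd\mu
\geq-\frac14\int_M|dh|^2e^gd\mu\, .$$
Comparing with (\ref{eq:inoue}), and using $\osc g\leq\tau m$, we find that
\begin{equation}\label{eq:delta}
\cD(\omega)\geq4Ve^{-\tau m}\bigl(s_0-w(\tau)\bigr)>0\, .
\end{equation}

In general, $\mathcal A$ is the pull-back of $\Omega$ plus a real combination of
components of the central fiber. It is therefore a limit of rational relatively
ample classes $\mathcal A_j$, with restrictions $\Omega_j\to\Omega$ to $M$. A
given $\omega\in\Omega$ is a smooth limit of metrics $\omega_j\in\Omega_j$, and
$\cD(\omega_j)\to\cD(\omega)$. The right side of (\ref{eq:delta}) for $\mathcal
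A_j$ has a positive lower limit, which does not depend on $\omega$. \qed

\begin{theorem}\label{detect}
Let $M$ be of Fano type, let $\Omega$ be any K\"ahler class, and let $\omega_t$ be
the pseudo-Calabi flow from any metric in $\Omega$. Then
\begin{equation}\label{eq:two}
\limsup_{T\to\infty}\frac1T\int_0^T\cD(\omega_t)\,dt\leq
AV^{1/2}\inf_{\omega\in\Omega}\|s_\omega-s_0\|_{L^2}\, ,
\end{equation}
and the following alternative holds.
\begin{enumerate}
\item[a)] If $\Omega$ is K-semistable, then $\kappa(\omega_t)=o(t)$. Equivalently,
the time average of $\cD(\omega_t)$ tends to zero.
\item[b)] If $\Omega$ is not K-semistable, then $\cD(\omega_t)\geq\delta>0$ for
all $t$. Each of $-\kappa(\omega_t)$, $d(\omega_0,\omega_t)$ and $\osc\varphi_t$
lies between $ct$ and $Ct$ for large $t$. The positive constants $\delta$, $c$
and $C$ depend only on $(M,\Omega)$.
\end{enumerate}
\end{theorem}

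{\it Proof}. The flow is global by (A). For any $\omega'\in\Omega$, Theorem
\ref{linear} gives
$$d(\omega',\omega_T)\leq d(\omega',\omega_0)+V^{1/2}\osc\varphi_T\leq
AV^{1/2}T+O(1)\, .$$
By (\ref{eq:kappa}) and (B),
\begin{equation}\label{eq:chain}
\int_0^T\cD(\omega_t)\,dt=-\kappa(\omega_T)+O(1)\leq
\|s_{\omega'}-s_0\|_{L^2}\,d(\omega',\omega_T)+O(1)\, .
\end{equation}
We divide by $T$, let $T\to\infty$, and then take the infimum over $\omega'$. This
proves (\ref{eq:two}), and part a) follows from (C).

In case b), Proposition \ref{lower} shows that the left side of (\ref{eq:chain})
is at least $\delta T$. Taking one fixed $\omega'$ in the two displays above, we
bound each of the three quantities linearly from both sides. \qed

\begin{remark}
On a del Pezzo surface of degree at most five the automorphism group is finite,
and the two flows coincide. Theorem \ref{detect} thus applies to every solution of
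Simanca's equation on these surfaces. It gives the rate at which the flow diverges
in the unstable classes of \cite{rt}.
\end{remark}

\section{The limit of the flow on ruled manifolds}\label{ruled}
\subsection{Reduction to an interval}
We recall the Calabi ansatz, following \cite{acgt}. Let $B$ be a product of closed
K\"ahler manifolds $(B_i,g_i,\omega_i)$ of dimension $d_i$ and constant scalar
curvature $s_i$. Let $L\to B$ be a Hermitian holomorphic line bundle whose circle
bundle has connection form $\vartheta$ with $d\vartheta=\sum\epsilon_i\omega_i$,
where $\epsilon_i=\pm1$. Fix constants $c_i>1$. On $M={\mathbb P}(\mathcal O\oplus
L)$ we consider the metrics
\begin{equation}\label{eq:ansatz}
g=\sum(c_i+\epsilon_ix)g_i+\frac{dx^2}{\Theta(x)}+\Theta(x)\vartheta^2\, ,\qquad
\omega=\sum(c_i+\epsilon_ix)\omega_i+dx\wedge\vartheta\, ,
\end{equation}
where $x\in I=[-1,1]$. The profile $\Theta$ is smooth on $I$ and positive in its
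interior, with $\Theta(\pm1)=0$ and $\Theta'(\pm1)=\mp2$. We call these metrics,
and their class $\Omega$, \emph{admissible}.

Put $p=\prod(c_i+\epsilon_ix)^{d_i}$, $R=\sum s_i/(c_i+\epsilon_ix)$ and
$\psi=p\,\Theta$. The volume form pushes forward to a constant multiple of
$p\,dx$, and
$$s=R-\frac{\psi''}{p}\, ,\qquad\Delta f(x)=-\frac{(\psi f')'}{p}\, .$$
The potential $\pi s$ is the projection of $s$ onto the affine functions of $x$,
and does not depend on $\Theta$. So for both flows $\theta$ is a fixed affine
function. We define a polynomial $q$ by
$$q''=(R-\theta)p\, ,\qquad q(-1)=0\, ,\qquad q'(-1)=2p(-1)\, .$$
Then $s-\theta=(q-\psi)''/p$. This function has mean zero, so $q'(1)=-2p(1)$. When
$\theta=\pi s$ it is also orthogonal to $x$, so $q(1)=0$. In that case $q$ is the
extremal polynomial, and $\Omega$ contains an extremal metric if and only if $q>0$
on $(-1,1)$ \cite[Theorem 2]{acgt}.

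Integrating $\Delta h=s-\theta$ once, we see that the smooth function $k=h'$ is
determined by
\begin{equation}\label{eq:k}
\psi'-k\psi=q'\, .
\end{equation}
The symplectic potential $u$, with $u''=1/\Theta$, is the Legendre transform of
the K\"ahler potential along the fibers. Its velocity is therefore $-h$. Up to the
diffeomorphisms that fix the complex structure in time, (\ref{eq:flow}) becomes
\begin{equation}\label{eq:red}
\partial_t(1/\Theta)=-k'\, ,\qquad\text{that is,}\qquad
\partial_t\psi=z\psi\, ,\quad z:=\Theta k'\, .
\end{equation}
We work in this gauge, in which $\omega$ and $d\mu$ do not move. We set $a=q'/p$
and $\sigma=1-x^2$.

\begin{lemma}\label{regular}
Equation {\rm (\ref{eq:red})} has an admissible solution for a short time, from
any admissible initial profile. Suppose that $|\Theta''|+|z|\leq C$ on $I$, and
that $\Theta\geq c\,\sigma$ on a relatively open set $I'\subset I$, throughout a
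time interval. Then all derivatives of $\Theta$ are bounded on compact subsets of
$I'$, uniformly for times bounded away from the start of that interval.
\end{lemma}

{\it Proof}. Write $1/\Theta=1/\sigma+\beta$ and $U=\sigma/\Theta=1+\sigma\beta$.
The profile is admissible exactly when $\beta$ is smooth on $I$ and $U>0$. Since
$a(\pm1)=\sigma'(\pm1)$, the function $\gamma=(a-\sigma')/\sigma$ is smooth. We
have $k=p'/p-\gamma-U'/U-a\beta$, and (\ref{eq:red}) reads
$$\partial_t\beta=\frac{\sigma\beta''-6x\beta'}{U}-\frac{2\beta}{U}
-\Bigl(\frac{\sigma'\beta+\sigma\beta'}{U}\Bigr)^2
+\Bigl(\gamma+\frac{\sigma'\beta}{U}\Bigr)\sigma\beta'+a'\beta
+\Bigl(\gamma-\frac{p'}{p}\Bigr)'\, .$$
Regard $x$ as the height function on the unit sphere $S^6$. Then
$\sigma\beta''-6x\beta'$ is the trace of the Hessian of $\beta$, and
$\sigma\beta'=\langle dx,d\beta\rangle$. So this is a quasilinear parabolic
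equation on $S^6$, invariant under the rotations that fix $x$. The first assertion
follows.

For the second, the boundary conditions and the bound on $\Theta''$ give
$\Theta-\sigma=O(\sigma^2)$ and $\Theta'-\sigma'=O(\sigma)$. Hence $\beta$, $U$,
$1/U$, $U'$ and $\sigma\beta'$ are bounded on $I'$, and so is $\partial_tU=-zU$.
The equation is then uniformly parabolic over $I'$, with a Lipschitz leading
coefficient and bounded remaining terms. The interior $L^r$ and Schauder estimates
on $S^6$ complete the proof. \qed

\subsection{Estimates that are uniform in time}

\begin{proposition}\label{uniform}
Every admissible solution exists for all $t\geq0$. The functions $k$, $z$, $\psi$,
$\psi'$ and $\psi''$ are bounded independently of $t$. So are $h$, $|dh|$ and the
curvature tensor.
\end{proposition}

{\it Proof}. Differentiating (\ref{eq:k}) in time, we get
\begin{equation}\label{eq:kt}
\partial_tk=z'+\frac{az}{\Theta}=(\Theta k')'+ak'\, .
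\end{equation}
At $x=\pm1$ this says $\partial_tk=\mp4k'$, which has the right sign for the
maximum principle. Hence $|k|\leq k_*$, for a constant $k_*\geq1$ determined by
the initial metric. By (\ref{eq:k}) and $\psi(-1)=0$, both $\psi$ and $\psi'$ are
bounded.

Next, $\Theta'=a+b\,\Theta$, where $b=k-p'/p$ is bounded. Let
$P=\partial_t-\Theta\partial_x^2-a\partial_x$. From (\ref{eq:red}) and
(\ref{eq:kt}) we obtain
$$Pk=\frac{az}{\Theta}+bz\, ,\qquad
Pz=z^2+\Bigl(a'-ab-\frac{a^2}{\Theta}\Bigr)z\, .$$
Set $\epsilon=1/(5k_*^2)$, and consider $Z=\log|z|+\epsilon k^2$. Since $z$
vanishes at $x=\pm1$, a maximum of $Z$ over $I\times[0,T]$ lies in the interior of
$I$. There we have $z'/z=-2\epsilon kz/\Theta$. If the maximum occurs at a
positive time, then
\begin{align*}
0\leq PZ&=z+a'-ab+2\epsilon kbz
+\frac{-a^2+2\epsilon kaz+4\epsilon^2k^2z^2-2\epsilon z^2}{\Theta}\\
&\leq C(1+|z|)-\frac{\epsilon z^2}{\Theta}\, ,
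\end{align*}
where we used $2\epsilon kaz\leq a^2+\epsilon^2k^2z^2$. As $\Theta$ is bounded
above, $z$ is bounded at that point, and hence everywhere.

It follows that $\psi''=q''+k\psi'+pz$ is bounded, and that $\Theta(\cdot,t)\geq
e^{-Ct}\Theta(\cdot,0)$. By Lemma \ref{regular}, the solution extends past any
finite time. Finally, $h'=k$ and $|dh|^2=\Theta k^2$. In an adapted orthonormal
frame, the curvature of (\ref{eq:ansatz}) is a combination of $\Theta$, $\Theta'$,
$\Theta''$ and the curvature of $B$, with bounded coefficients. \qed

\subsection{Chains of solitons}
Suppose that $k$ is constant on an interval. Then $h=kx$ is a holomorphy potential
there, and $s-\theta=\Delta h$. Under (\ref{eq:flow}) such a metric moves only by
the flow of a holomorphic vector field. As in \cite{si,gu}, we call it an
\emph{extremal soliton}. It is an extremal metric when $k=0$.

By a \emph{chain} we mean points $-1=x_0<\dots<x_N=1$, numbers $k_1\geq\dots\geq
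k_N$, and a continuous function $\psi_\infty$ on $I$ such that
\begin{equation}\label{eq:chaindef}
\psi_\infty(x_j)=0\, ,\qquad\psi_\infty>0\ \text{ and }\
\psi_\infty'-k_j\psi_\infty=q'\ \text{ on }(x_{j-1},x_j)\, .
\end{equation}
We write $k_\infty$ for the step function equal to $k_j$ on $(x_{j-1},x_j)$.

On either side of an interior point $x_j$ we have
$\psi_\infty=e^{kx}\int_{x_j}^xe^{-k\xi}q'(\xi)\,d\xi$, with $k=k_j$ or $k_{j+1}$.
Positivity forces $q'$ to change sign from negative to positive at $x_j$. So $x_j$
is a local minimum of $q$, and $\psi_\infty$ is $C^2$, with a zero of order at
least two at $x_j$. At the endpoints, $\psi_\infty'(\pm1)=\mp2p(\pm1)$.

The profile $\psi_\infty/p$ therefore defines a smooth K\"ahler metric on each
component $M_j$ of $M\setminus\bigcup_{0<i<N}\{x=x_i\}$. This metric is an
extremal soliton of finite volume and bounded curvature. It is complete, because
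$\int\psi_\infty^{-1/2}dx$ diverges at each interior $x_j$.

\begin{lemma}\label{exists}
A chain exists.
\end{lemma}

{\it Proof}. Let $y\in[-1,1)$ be a point such that $q'>0$ on some interval
$(y,y+\eta]$. This holds for $y=-1$. Define
$$m_k(x)=\int_y^xe^{-k\xi}q'(\xi)\,d\xi\, ,\qquad
S_y=\{k\in{\mathbb R}:\ m_k\geq0\text{ on }[y,1]\}\, .$$
The set $S_y$ is closed. It contains all large $k$, since the weight then
concentrates near $y$. It is bounded below, since $q'(1)<0$ makes $m_k(1)<0$ for
$k$ very negative. Let $k$ be its least element.

The function $m_k$ has a zero in $(y,1]$. Otherwise it would be bounded away from
zero on $[y+\eta,1]$, and $k$ could be decreased. Let $y^*$ be its last zero, and
set $\psi_\infty=e^{kx}m_k$ on $[y,y^*]$. This function is non-negative and solves
the equation in (\ref{eq:chaindef}). Being real analytic and not identically zero,
it has finitely many zeros, and we include all of them among the $x_j$.

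If $y^*<1$, then $q'(y^*)=0$, and the polynomial $q'$ is positive just to the
right of $y^*$. Also $k\in S_{y^*}$. We may thus repeat the construction from
$y^*$, and the next slope is at most $k$. The process ends because $q'$ has
finitely many zeros. \qed

\begin{theorem}\label{limit}
Let $\Omega$ be any admissible class, and let $\theta$ be either $\pi s$ or $s_0$.
There is exactly one chain. From any admissible initial metric, the flow
{\rm (\ref{eq:flow})} exists for all time with uniformly bounded curvature, and
$$\psi(\cdot,t)\longrightarrow\psi_\infty\qquad\text{as }t\to\infty\, ,$$
in $C^1(I)$ and smoothly on compact subsets of
$I\setminus\{x_1,\dots,x_{N-1}\}$. Thus, when based at a point of $M_j$, the flow
converges in the smooth Cheeger--Gromov sense to the complete extremal soliton
$M_j$. Moreover:
\begin{enumerate}
\item[a)] the volumes of $M_1,\dots,M_N$ add up to the volume of $M$;
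\item[b)] the function $s-\theta$ has mean zero on each $M_j$;
\item[c)] $\cD(\omega_t)\to\sum_jk_j^2\int_{M_j}|dx|^2d\mu$;
\item[d)] if $N\geq2$, the diameter of $(M,\omega_t)$ tends to infinity.
\end{enumerate}
\end{theorem}

{\it Proof}. Fix any chain, and let $v=\exp(-\int_{-1}^xk_\infty)$. This is a
positive Lipschitz function. We use the entropy
$$E(t)=\int_Iv\,p\,\Bigl(\frac{\psi_\infty}{\psi}-1-\log\frac{\psi_\infty}{\psi}
\Bigr)dx\ \geq0\, .$$
It is an analogue of the modified K-energy of Tian and Zhu \cite{tzh}, in which
the soliton vector field changes from one piece to the next. It is finite, since
$\psi_\infty/\psi$ is continuous on $I$ and has finitely many zeros, all of finite
order.

Put $\zeta=v(\psi-\psi_\infty)$. By (\ref{eq:red}), we have $dE/dt=\int_I\zeta
k'\,dx$. By (\ref{eq:k}) and (\ref{eq:chaindef}),
\begin{equation}\label{eq:zeta}
\zeta'=v\psi\,(k-k_\infty)\, ,\qquad\zeta(\pm1)=0\, ,\qquad
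\zeta(x_j)=(v\psi)(x_j)\, .
\end{equation}
We integrate by parts and write $k=(k-k_\infty)+k_\infty$, to obtain
\begin{equation}\label{eq:dE}
\frac{dE}{dt}=-\int_Iv\psi\,(k-k_\infty)^2dx
-\sum_{j=1}^{N-1}(k_j-k_{j+1})(v\psi)(x_j)\, .
\end{equation}
The terms of the last sum are non-negative because the slopes of a chain do not
increase.

Since $\psi$ is bounded, (\ref{eq:zeta}), (\ref{eq:dE}) and the Cauchy--Schwarz
inequality give
$$\sup_I|\psi-\psi_\infty|^2\leq C\int_Iv\psi\,(k-k_\infty)^2dx\leq
-C\,\frac{dE}{dt}\, .$$
So $\sup_I|\psi-\psi_\infty|$ is square integrable over $0\leq t<\infty$. It is
also uniformly Lipschitz in $t$, because $\partial_t\psi=z\psi$ is bounded. Hence
it tends to zero. This holds for every chain, so the chain is unique.

The bound on $\psi''$ improves the convergence to $C^1(I)$. On a compact subset of
$I\setminus\{x_1,\dots,x_{N-1}\}$ we then have $\Theta\geq c\,\sigma$ for large
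$t$, and Lemma \ref{regular} gives smooth convergence. As each $M_j$ is complete,
it is the pointed limit of the flow.

Part a) holds because $d\mu$ is fixed in our gauge. For b), note that
$(s-\theta)p=-k_j\psi_\infty'$ on $M_j$. Part c) follows by dominated convergence,
since $|dh|^2=\Theta k^2$ is bounded. For d), the distance between the sections
$x=\pm1$ is $\int_I\Theta^{-1/2}dx$, which tends to infinity by Fatou's lemma.
\qed

\subsection{The extremal flow and the Calabi energy}
We now take $\theta=\pi s$, and write $\Phi(\omega)=\int_Ms^2d\mu$ for the Calabi
energy.

\begin{corollary}\label{three}
In an admissible class, exactly one of the following occurs for the admissible
solutions of the extremal flow.
\begin{enumerate}
\item[a)] $q>0$ on $(-1,1)$. Then $N=1$, and the limit is the extremal metric.
\item[b)] $q\geq0$, with an interior zero. Then $\psi_\infty=q$ and $N\geq2$, and
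all the pieces are complete extremal metrics.
\item[c)] $q$ takes negative values on $I$. Then $k_1>0>k_N$, and
$\kappa(\omega_t)/t$ has a negative limit. The Calabi energy converges to a number
$\Phi_\infty$ that does not depend on the initial metric, and $\Phi_\infty$ is
strictly larger than the infimum of $\Phi$ over admissible metrics.
\end{enumerate}
In case {\rm c)} there are solutions with $\Phi(\omega_t)>\Phi(\omega_0)$ for all
large $t$.
\end{corollary}

{\it Proof}. If $q\geq0$, then $\psi_\infty=q$ and $k_\infty=0$ define a chain.
This gives a) and b).

In case c), $k_\infty$ is not identically zero, for otherwise $\psi_\infty=q$.
Integrating (\ref{eq:chaindef}) over $I$, and using $q(\pm1)=0$, gives
$\int_Ik_\infty\psi_\infty\,dx=0$. Hence $k_1>0>k_N$. The claim about $\kappa$
follows from (\ref{eq:kappa}) and part c) of Theorem \ref{limit}.

Up to a positive factor and an additive constant, $\Phi$ equals
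$$\mathcal C(\psi)=\int_I\frac{(\psi''-q'')^2}{p}\,dx\, .$$
Along the flow the integrand is bounded and converges almost everywhere. So
$\mathcal C(\psi)\to\mathcal C(\psi_\infty)$.

On $(-1,x_1)$, the function $(\psi_\infty''-q'')/p=k_1\psi_\infty'/p$ is positive
at $-1$, vanishes at $x_1$, and has mean zero for the measure $p\,dx$. It is
therefore not affine. So the first variation of $\mathcal C$ at $\psi_\infty$ is
negative in some smooth direction $\xi$ compactly supported in $(-1,x_1)$. For
small $\epsilon>0$, and then smaller $\eta>0$, the $C^2$ function
$\psi_\infty+\epsilon\xi+\eta\sigma^2$ is positive on $(-1,1)$. It satisfies the
boundary conditions, and its energy is less than $\mathcal C(\psi_\infty)$.
Smoothing it near the interior $x_j$ gives an admissible metric $\omega_0$ with
$\Phi(\omega_0)<\Phi_\infty$. The flow from $\omega_0$ has
$\Phi(\omega_t)\to\Phi_\infty$. \qed

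\begin{remark}
Case c) occurs on every ruled surface ${\mathbb P}(\mathcal O\oplus L)$, with
$\deg L\neq0$, over a curve of genus at least two. Here we may take $p=c+x$, we
have $s_1<0$, and
$$q=\sigma\,(c+x+\lambda\sigma)\, ,\qquad\lambda=\frac{s_1-4c}{12c^2-4}\, .$$
At $c=1$ this is $\sigma(1+x)\bigl(1+\lambda(1-x)\bigr)$ with $\lambda<-1/2$,
which is negative near $x=-1$. So $q$ takes negative values for all $c$ close to
$1$. The quartic $q$ then has exactly one local minimum in $(-1,1)$. Hence $N=2$,
and the surface breaks at that minimum.

These examples contradict the last proposition of \cite[\S 3.3]{si}. The argument
given there shows that $L_gG$, with $L_g$ the Lichnerowicz operator, has
non-negative spectrum. That operator is not symmetric, however, so its quadratic
form need not be non-negative.
\end{remark}

\section{Further remarks}
The Fano type hypothesis enters Theorem \ref{detect} only through the linear bound
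of Theorem \ref{linear}. The proof applies unchanged to any solution that obeys
such a bound, in any real ample class. For the extremal flow with $\pi s$
non-constant, Theorem \ref{linear} holds, but we have not proved the relative
version of Theorem \ref{detect}.

When $c_1<0$, the argument of Lemma \ref{volume} gives a bound in the opposite
direction. Measure $F$ against a metric $\hat\omega\in\Omega$ with Ricci form at
most $-c\,\hat\omega$, which exists by Yau's theorem. At a minimum of $F$ we have
$s\leq-2nc\,e^{-F/n}$, and so $\partial_tF\geq s_0+2nc\,e^{-F/n}$. Thus the volume
form has a positive lower bound for all time, even in the unstable classes of
\cite{ro}. We do not know whether the potentials grow linearly there.

In Theorem \ref{limit}, the flow changes the volume of a region at the rate
$\int(\theta-s)\,d\mu$, and this is why $s-\theta$ must have mean zero on each
piece. That mechanism does not depend on symmetry, and suggests the following.

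\begin{conjecture}
Let $M$ be of Fano type, or a surface with $c_1<0$. In any K\"ahler class, every
non-collapsed limit of the extremal flow is, away from its singular set, an
extremal soliton on which $s-\pi s$ has mean zero. These limits do not depend on
the initial metric.
\end{conjecture}

\end{document}
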